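# The culling exponent of force-balance and jamming percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In force-balance percolation and in the spiral model of jamming percolation, unsupported sites are removed in parallel rounds until the configuration is stable. Simulations indicate that in a box of side $L$ the peak of the mean number of rounds grows as $L^{\alpha}$, with $\alpha$ near the sandpile value $5/4$. We prove that $\alpha=1$: the peak lies between $L(\ln L)^c$ and $L(\ln L)^C$. This holds for the spiral model and for the planar force-balance rule of every range, taken without an additional $k$-core constraint. For these force-balance models we also identify $p_c$ exactly as a directed percolation threshold and show that the finite-size threshold approaches it logarithmically. Avalanche sizes in the jammed phase have no power-law tail, even at $p_c$.

## I. Introduction

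In many models of correlated percolation, the final configuration is reached by culling. Sites are occupied independently, and those that violate a local constraint are removed, which may leave further sites in violation. Such a model therefore has a time scale as well as a threshold and a length scale.

The best understood example with a discontinuous transition is the spiral model of Toninelli, Biroli and Fisher [3]. Toninelli and Biroli [4] proved that its threshold is that of directed site percolation. Assuming that critical directed clusters are anisotropic, they also obtained the discontinuity and a rapidly diverging crossover length. Polynomial anisotropy was later established, for nearest-neighbor directed bond percolation, by Duminil-Copin, Tassion and Teixeira [8].

Force-balance percolation was proposed by Schwarz, Liu and Chayes [2] as a lattice caricature of jamming. Jeng and Schwarz [1] proved that $p_c<1$ in two dimensions and gave numerical evidence that the transition resembles that of the spiral model. General results on bootstrap percolation now give nontrivial thresholds for a large class of rules [6], and exponential tails for the removal time at fixed densities below a threshold [7]. They do not describe the culling time when $p$ approaches $p_c$ as the system grows.

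That regime has been studied numerically. Jeng and Schwarz fitted the peak mean culling time to $L^\alpha$. They found $\alpha=1.226\pm0.027$ for their 24-neighbor force-balance model and $1.246\pm0.027$ for the spiral model, and proposed the sandpile exponent $5/4$ for both. Ghosh, Teomy and Shokef [5] later measured $1.22$ for the spiral model. We know of no earlier rigorous determination of $\alpha$ for either rule. We address three questions:

1. What is the culling exponent?
2. Is force-balance percolation governed by a directed percolation process, and if so, which one?
3. Are the avalanches critical, as in a sandpile?

Our answers cover the spiral model exactly as simulated in [1,5]. For force-balance percolation they cover the directional constraint alone. The models of [1] also impose a 3-core constraint, which our proof does not handle.

Section II defines the models. Section III states the results and develops the tools, Section IV applies them to the culling dynamics, and Section V compares the outcome with the simulations.

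## II. Models

Let $\omega\subset\mathbb Z^2$ contain each site independently with probability $p$. A model is specified by a finite set $F_0$ and its images $F_1,F_2,F_3$ under successive counterclockwise quarter turns. A set $Z$ *supports* $x$ if it meets each of the four sets $x+F_k$.

The *force-balance model of range* $R\ge2$ has
$$F_0=\{(v_1,v_2):1\le v_1\le R,\ |v_2|\le R\}.$$
A site thus needs neighbors to its east, north, west and south. The case $R=2$ is the directional constraint of the 24-neighbor model of [1,2]. The *spiral model* [4] has
$$F_0=\{(1,-1),(1,0),(1,1),(0,1)\}.$$

We call $Z$ *stable in* $A$ if it supports every site of $Z\cap A$. One round of culling in $A$ removes all unsupported sites of $Z\cap A$ simultaneously. Culling is monotone: a smaller initial set, or a larger $A$, gives a smaller set after each round.

Let $S(A)$ be the result of culling $\omega\cup A^c$ in $A$. This is the wired boundary condition. The set $S(A)$ is the largest subset of $\omega\cup A^c$ that is stable in $A$. It is reached within $|A|$ rounds, and $S(A')\subset S(A)$ when $A\subset A'$. The threshold $p_c$ is the infimum of the densities at which $S(\mathbb Z^2)$ is almost surely nonempty.

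For an $L\times L$ box $\Lambda$, let $T_L$ be the number of rounds needed to reach $S(\Lambda)$. The quantity measured in [1] is
$$M(L)=\max_p \mathbb E_p T_L .$$

Set $D=F_0\cap F_1$ and $D^\perp=F_1\cap F_2$. Then $D=\{1,\dots,R\}^2$ for force balance and $D=\{(0,1),(1,1)\}$ for the spiral model. The *axis* of $D$ has direction $(1,1)$ or $(1,2)$, respectively, and the axis of $D^\perp$ is perpendicular to it.

A *wall* is a path whose steps all lie in $D$, or all in $D^\perp$. A wall supports each of its sites except its two ends. Let $p_*$ be the threshold of directed site percolation with steps in $D$. Path counting and comparison with ordinary directed percolation give $0<p_*<1$.

A *bond* of $Z$ is a segment joining two sites of $Z$ whose difference lies in some $F_k$, and $\kappa$ denotes the largest possible bond length. We write $B(x,r)$ for the closed Euclidean disc, or for the sites in it. Positive constants $c,C$ depend only on the model and may change from line to line.

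## III. Rigorous results

### A. Statements

Both theorems hold for the spiral model and for force balance of every range $R\ge2$.

**Theorem 1.** *For all large $L$,*
$$L(\ln L)^c\le M(L)\le L(\ln L)^C .$$
*In particular, $\alpha=\lim \ln M(L)/\ln L=1$.*

**Theorem 2.**

*(i) $p_c=p_*$.*

*(ii) As $L\to\infty$, the probability that culling empties the central box of side $L/2$ tends to one uniformly for $p\le p_c-(\ln L)^{-c}$. It tends to zero uniformly for $p\ge p_c-(\ln L)^{-C}$.*

*(iii) Let $p_c\le p<1$. Delete the origin from $S(\mathbb Z^2)$ and cull again. The probability that more than $s$ sites are removed is at most $C(1-p)^{-1}e^{-s^c}$.*

For the spiral model, (i) is due to [4], which also gives crossover bounds in terms of the directed correlation length. The use of crossing walls and growing voids originates in [3,4]. The picture of the culling time as a travel time from a rare void appears, for other models, in [14].

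### B. Culling cannot cross a bond

A *leak* of $Z$ is a sequence $x_0,\dots,x_m$ of sites outside $Z$, with $m\ge1$, such that each $x_{i+1}$ belongs to a set $x_i+F_k$ that misses $Z$. A leak of $Z$ is also a leak of every subset of $Z$.

Suppose that $x$ is removed in round $t\ge2$. Some $x+F_k$ is empty after round $t-1$, and it must contain a site removed in that round. Continuing backwards gives a *history* of $x$: distinct sites removed in rounds $t,t-1,\dots,1$. A history is a leak of the configuration after round $t$.

**Lemma 1.** *For every leak of $Z$ there is a curve, within Hausdorff distance $C$ of the leak, that meets no bond of $Z$.*

*Proof.* For the spiral model, join consecutive sites of the leak by segments. A bond could meet such a segment only if the two were the diagonals of one unit square. But with each of its diagonal vectors, $F_k$ contains an adjacent axis vector. One end of the supposed bond is therefore not in $Z$.

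For force balance, slide an $R\times R$ block of sites by unit steps through positions that miss $Z$. Its center stays at $\ell^\infty$ distance at least $(R+1)/2$ from $Z$, while every point of a bond is within $R/2$ of $Z$. So the center never meets a bond.

Inside the empty rectangle $x_i+F_k$, the block can be slid until it covers $x_{i+1}$. Suppose that the next empty rectangle is the one west of $x_{i+1}$, the other cases being symmetric. The rows of the block are among the rows of this rectangle, and the block overlaps it or is adjacent to it. We can therefore slide the block west into it. The center traces the required curve. ∎

Say that $Z$ *encloses $x$ at scale $n$* if the union of its bonds with both ends in $B(x,n)$ contains a closed curve surrounding $B(x,n/4)$. For large $n$, Lemma 1 gives:
$$\text{if $Z$ encloses $x$ at scale $n$, no leak of $Z$ through $x$ leaves $B(x,2n)$.}\tag{1}$$

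### C. Stable sets without long walls

We next show that a stable set either contains a long wall or spreads in every direction.

**Lemma 2.** *There is a constant $C_1$ with the following property. Let $\ell\ge1$ and $x\in Z$. Suppose that $Z$ is stable in $B(x,C_1\ell)$ and has no wall of $\ell$ steps there. Then for every unit vector $e$, bonds of $Z$ inside $B(x,C_1\ell+\kappa)$ join $x$ to a site $x'$ with $e\cdot(x'-x)\ge1$.*

*Proof.* Take $x=0$. Let $Z'$ consist of the sites reachable from $0$ by a path of bonds whose sites, except possibly the last, lie in $B(0,C_1\ell)$. This set is finite and stable in that disc. If the conclusion fails, then
$$\nu\cdot z>-1\quad\text{for all }z\in Z',\qquad \nu=-e.\tag{2}$$
We construct a wall of $\ell$ steps in $Z'$. Every site whose support we use will lie within $C\ell$ of the origin, with $C$ independent of $C_1$, so a large $C_1$ gives a contradiction.

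*Force balance.* By reflection, assume $\nu_1,\nu_2\ge0$. If $\nu_2\le\nu_1/(2R)$, passing to a western neighbor lowers $\nu\cdot z$ by at least $1/3$, and three such steps contradict (2). The same holds with the coordinates exchanged, so $\nu_1,\nu_2\ge c$. By (2), a site of $Z'$ with both coordinates at most $R\ell$ then lies within $C\ell$ of the origin.

Start at a site $w\le(0,0)$ that is minimal in $Z'$ for the coordinatewise order. Among the sites of $Z'$ with second coordinate less than $w_2$, choose the leftmost, and the lowest in case of a tie. Call it $w'$. It is again minimal.

Since $w$ is minimal and has a southern neighbor, $w_1<w_1'\le w_1+R$. By the choice of $w'$, a western neighbor of $w'$ has second coordinate at least $w_2$, so $w_2-R\le w_2'<w_2$. Hence $w-w'\in D^\perp$. Repeating this $\ell$ times gives the wall.

*Spiral model.* By quarter turns, assume that the angle of $\nu$ lies in $[-67.5^\circ,22.5^\circ]$. Then $\nu\cdot z\le-c|z|$ on the cone
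$$\mathcal C=\{z:z_2\ge0,\ z_1+z_2\le0\}.$$
Call $w\in Z'$ *extreme* if $Z'\cap(w+\mathcal C)=\{w\}$. A minimizer of $\nu\cdot z$ on $Z'\cap\mathcal C$ is extreme, and it lies within $C$ of the origin.

Let $w$ be extreme, and use coordinates centered at $w$. Its neighbor in $F_1$ must be $(0,1)$ or $(1,1)$. Put $w'=(0,1)$ if this site is in $Z'$, and $w'=(1,1)$ otherwise. We claim that $w'$ is extreme.

If it is not, there is a site $z\ne w'$ of $Z'$ in $w'+\mathcal C$. Either $z$ satisfies
$$z_1\le-1,\qquad z_2\ge1,\qquad z_1+z_2\le2,\tag{3}$$
or $z=(0,2)$ and $(0,1)\notin Z'$. In the second case, the neighbor of $z$ in
$$z+F_2=z+\{(-1,1),(-1,0),(-1,-1),(0,-1)\}$$
satisfies (3).

Because $w$ is extreme, a site of $Z'$ satisfying (3) has $z_1+z_2\ge1$, and hence $z_2\ge2$. Its $F_2$ neighbor therefore satisfies (3) again. Along the resulting path, $z_1+z_2$ is nonincreasing and stays in $\{1,2\}$, so all steps but at most one equal $(-1,1)$. Within $C\ell$ steps this contradicts (2), which proves the claim. Iterating $w\mapsto w'$ gives the wall. ∎

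**Lemma 3.** *There is an integer $C_2$ with the following property. Let $n\ge C_2\ell^2$. Suppose that $Z$ is stable in $B(x,4n)$ and has no wall of $\ell$ steps there. Then either $Z$ misses $B(x,2n)$, or $Z$ encloses $x$ at scale $n$. In particular, if $Z$ misses $B(x,n)$, it misses $B(x,2n)$.*

*Proof.* Put $\Delta=C_1\ell+\kappa$. Suppose that a site of $Z$ lies at distance $d\ge\Delta^2$ from a target point. Apply Lemma 2 with $e$ pointing at the target. The squared distance drops to at most $d^2-2d+\Delta^2\le d^2-1$. By iteration, bonds lead to within $\Delta^2$ of the target without going farther than $d+\Delta$ from it.

If $Z$ meets $B(x,2n)$, first take $x$ as the target. Then move the target in steps of length at most one. This gives a path of bonds that follows any prescribed polygonal line in $B(x,n)$ to within $3\Delta^2$.

Follow in this way the horizontal segments of length $n$ centered at $x\pm(0,n/3)$ and the vertical ones centered at $x\pm(n/3,0)$. For $C_2$ large, $3\Delta^2\le n/20$. The four paths then cross near the corners and enclose $x$. ∎

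We take $C_2$ large enough that (1) applies whenever $n\ge C_2$.

### D. Shielded sites

Call $x$ *$n$-shielded* if $S(B(x,4n))$ encloses $x$ at scale $n$. This event depends only on $\omega\cap B(x,4n)$.

Let $V$ be $\Lambda$ or $\mathbb Z^2$. For $x\in V$, define the *depth*
$$\rho_V(x)=\min\{r\in\mathbb N:x\notin S(B(x,r)\cap V)\}\le\infty,$$
and set
$$Z_n^V=\{x\in V:\rho_V(x)>3n\}\cup V^c .$$
We omit $V$ when it is $\mathbb Z^2$. Note that $Z_n^V\cap V\subset\omega$. Also, if $x$ is $n$-shielded, the sites that enclose it belong to $Z_n^V$.

The next lemma uses a gap in the possible scales, in the spirit of Aizenman and Lebowitz [12].

**Lemma 4.** *Let $n$ be large and let $x\in V$ be $n$-shielded. Then $\rho_V(x)\notin(3n,4n]$. Consequently, if $x\in Z_n^V$, then $Z_n^V$ supports $x$.*

*Proof.* Put $A=B(x,3n)\cap V$ and $A'=B(x,4n)\cap V$, and suppose that $x\in S(A)\setminus S(A')$. We can obtain $S(A')$ from $S(A)$ by deleting the sites of $A'\setminus A$ that are not in $\omega$ and then culling in $A'$.

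Since $S(A)$ is stable in $A$, every site removed in the first round is within $\kappa$ of $A'\setminus A$. A history of $x$ therefore leaves $B(x,2n)$. This history is a leak of $S(A')$, hence of $S(B(x,4n))$, contradicting (1).

Thus $x\in Z_n^V$ implies $x\in S(A')$. Any neighbor $x'\in V$ that supports $x$ in $S(A')$ belongs to $S(B(x',3n)\cap V)$, and so to $Z_n^V$. ∎

### E. Walls near the directed percolation threshold

Consider a rectangle whose long sides are parallel to one of the two axes. Call it *spanned* if a wall in $\omega$ runs between the lines of its long sides, from beyond one short side to beyond the other. This depends only on the sites within $\kappa$ of the rectangle.

**Proposition 5.** *There is $a\in(0,1)$ such that the following hold for all large $n$.*

*(a) If $p\ge p_*-n^{-3}$, a rectangle of length $n$ and width $n^{1-a}$ is spanned with probability at least $1-e^{-n^a}$.*

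*(b) If $p\le p_*-n^{-a}$, the probability that a wall in $\omega$ of more than $kn$ steps starts at a given site is at most $2^{1-k}$.*

The anisotropy in (a) is of the kind proved in [8]. We need it for site percolation with nonplanar steps, so we give a separate proof by a second-moment argument. The subadditivity, the block construction and the comparison of two densities below adapt Durrett's methods [9]; see [10] for finite-range versions.

*Proof.* By symmetry we consider only steps in $D$. Use the coordinates $(t,y)=(x_1+x_2,\,x_2-x_1)$ for force balance and $(t,y)=(x_2,\,2x_1-x_2)$ for the spiral model, and call them time and height. In both cases the lattice becomes $\{t+y\text{ even}\}$, and the step set is symmetric under $y\mapsto-y$. Every step has $|\Delta y|\le\Delta t$ and $1\le\Delta t\le b$, where $b=2R$ or $b=1$, respectively.

Let $\Sigma_s=\{s-b<t\le s\}$. An *$s$-path* starts in $\Sigma_s$, and all its later sites are occupied and have $t>s$. Its first site need not be occupied, and a single site counts as a path.

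*Step 1: switching.* Suppose that two paths $\gamma,\gamma'$ start in a common $\Sigma_s$ and end in a common $\Sigma_{s'}$. Suppose also that $\gamma'$ starts more than $b$ above $\gamma$ and ends more than $b$ below it. Then their union contains a path from the start of either one to the end of the other. (Compare [11].)

For the spiral model the two paths share a site. For force balance, return to the original coordinates, in which $\gamma'$ starts strictly northwest of $\gamma$ and ends strictly southeast of it. Call a site of $\gamma$ *covered* if some site of $\gamma'$ is weakly southeast of it. The first site is not covered and the last is. So there are consecutive sites $x,x'$ of $\gamma$ with $x$ uncovered and $x'$ covered, say by $z$.

Let $z'$ be the first site of $\gamma'$ with $z_1'>x_1$. It is not the initial site, so $z_1'\le x_1+R$. Also
$$x_2<z_2'\le z_2\le x_2'\le x_2+R,$$
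where the first inequality holds because $x$ is uncovered. Hence $z'-x\in D$. Exchanging the two coordinates gives the other switch.

*Step 2: the width at $p_*$.* For even $s,y,n$, let $X(s,y,n)$ be the least even $h\ge0$ such that no $s$-path starting at height at most $y$ exceeds height $y+h$ by time $s+n$. It depends only on times in $(s,s+n]$. Write $X_n=X(0,0,n)$ and $\sigma_n^2=\mathbb E_{p_*}X_n^2$.

Cutting a path at its last site with $t\le n$ gives
$$X_{n+m}\le X_n+X(n,X_n,m).$$
The last term is independent of $X_n$ and has the law of $X_m$. Thus $X_{kn}$ is bounded by a sum of $k$ independent copies of $X_n$, and $\sigma_{12n}\le12\sigma_n$. We claim that for some $\eta>0$ and all even $n\ge b$,
$$\sigma_{12n}\le\max\{(12-\eta)\sigma_n,\ C\}.\tag{4}$$

Otherwise, along a sequence of $n$, we have $\sigma_n\to\infty$ and $\sigma_{12n}/\sigma_n\to12$. Let $U\ge X_{12n}$ be the sum of twelve copies. Then
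$$\mathbb EU^2=144\sigma_n^2-132\operatorname{Var}X_n,\qquad \mathbb E(U-X_{12n})^2\le\mathbb EU^2-\sigma_{12n}^2 .$$
It follows that $X_n/\sigma_n\to1$ and $X_{12n}/\sigma_n\to12$ in probability.

Choose an even $h$ with $|h-\sigma_n|\le1$, put $\delta=1/50$, and choose even $y_j\in[(j-4\delta)h,(j-3\delta)h]$. With probability tending to one, $X_{12n}-2\ge(12-\delta)h$ and, for $1\le j\le11$,
$$X_{jn}\le(j+\delta)h,\qquad X(jn,y_j,(12-j)n)\le(12-j+\delta)h .$$
On this event some $0$-path from height at most $0$ exceeds height $(12-\delta)h$ at a time in $(11n,12n]$. Let $z_j\in\Sigma_{jn}$ be its last site with $t\le jn$. The displayed bounds force the height of $z_j$ into $(y_j,(j+\delta)h]$, so it is within $h/10$ of $jh$.

The bound on $X_{11n}$ and its mirror image, started at time $n$, show that with probability tending to one the part from $z_1$ to $z_{11}$ also stays in $|y|\le12h$. This part is fully occupied.

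Call $(i,k)$ *open* if a translate of this rising path and a translate of its mirror image are both present, each in its confining box, with marked sites in $\Sigma_{(i+j)n}$ at heights within $h/10$ of $(k+j)h$ and $(k-j)h$, respectively, for $|j|\le5$.

At an open point, Step 1 lets us pass from mark $-1$ of either path to mark $1$ of either path. If $(i+6,k+2)$ is also open, it lets us pass from mark $3$ of the rising path to mark $-1$ of the next falling path. The same holds, reflected, for $(i+6,k-2)$. An infinite chain of open points with steps $(6,\pm2)$ therefore yields an infinite wall.

The open points have a range of dependence that is bounded independently of $n$. By [13], a field of bounded range whose marginals are close enough to one dominates independent percolation of any prescribed density below one. For large $n$ in our sequence this applies at $p_*$. Since being open is a local event, it also applies at some $p<p_*$. This contradicts the definition of $p_*$ and proves (4).

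Iterating (4), and using that $\sigma_n$ is nondecreasing, we find $a\in(0,1/4)$ such that
$$\sigma_n\le n^{1-4a}\quad\text{for large even }n.\tag{5}$$

*Step 3: a finite-size criterion.* Let $n$ be large and even, and let $w$ be an even integer nearest to $n^{1-3a}$. Consider $0$-paths that start at a height in $[0,w)$ and end in $\Sigma_n$. Let $q(p)$ be the probability that one of them stays in $|y|\le2w$. Let $\pi_j(p)$ be the probability that one of them ends at a height in $[jw,(j+1)w)$.

For $p\le p_*$, Chebyshev's inequality gives $\pi_j\le q+2\sigma_n^2/w^2$ when $|j|\le1$, and $\pi_j\le\sigma_n^2/((|j|-1)w)^2$ when $|j|\ge2$. By (5),
$$\sum_j\pi_j\le3q+o(1).$$
So $q\le1/8$ implies $\sum_j\pi_j\le1/2$.

Cut a path from the origin at its last sites with $t\le n,2n,\dots,kn$. By independence, the probability of an occupied path of more than $kn$ steps is at most $(\sum_j\pi_j)^k$. In particular $q(p_*)>1/8$. Otherwise the finite sum $\sum_j\pi_j$ would remain below one slightly above $p_*$.

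*Step 4: proof of (a).* The event defining $q$ involves at most $Cnw$ sites, so $q'(p)\le Cnw$. Hence $q(p)\ge1/16$ for $p\ge p_*-n^{-2}$. Apply this with $n$ replaced by a large constant multiple of the length of the rectangle. The rectangle is traversed by at least $cn^{2a}$ disjoint strips of the required height, each of which contains a spanning wall independently with probability at least $1/16$. This gives (a).

*Step 5: proof of (b).* Let $Y_n$ be the greatest height in $\Sigma_n$ reached by a $0$-path from height at most $0$. It is integrable for $p>0$. We first show that
$$\mathbb E_{p_*}Y_n-\mathbb E_pY_n\ge c(p_*-p)n\qquad(p_*/2\le p\le p_*).\tag{6}$$

Couple the two densities monotonically, and raise the density from $p$ to $p_*$ in one time slab $(s-b',s]$ after another, for $s\le n-b$. Here $b'$ is a large constant. It suffices to show that each slab adds at least $c(p_*-p)$ to $\mathbb EY_n$.

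Condition on the earlier times. Let $z$ be a highest reached site in $\Sigma_{s-b'}$, with height $y_0$, and let $d$ be a step of duration $b$. Put $H_y=\Sigma_s\cap\{\text{height}\le y\}$. The steps include $(2,0),(3,\pm1)$ or $(1,\pm1)$, so for large $b'$ there are paths from $z+2d$ to every site of $H_{y_0+2}\setminus H_{y_0}$. Let $P$ be the union of one such path for each site.

With probability at least $c(p_*-p)$, the following all occur:

- $P$ is occupied at density $p$;
- $z+d$ is occupied at density $p_*$ but not at $p$;
- every other site of the slab with $|y-y_0|\le b'+3b$ is vacant at density $p$.

Before the increase, $P$ is then inaccessible, and the set $A$ reached in $\Sigma_s$ lies in $H_{y_0}$. After the increase, the reached set $A'$ contains both $A$ and $H_{y_0+2}\setminus H_{y_0}$.

Let $G(A)$ be the greatest height in $\Sigma_n$ reached by an $s$-path from $A$. Since $G$ is a maximum over starting sites,
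$$G(A')-G(A)\ge G(H_{y_0+2})-G(H_{y_0}).$$
The right side depends only on later times and has mean $2$ by translation invariance. This proves (6).

Now $\mathbb E_{p_*}Y_n\le\sigma_n$. If $q(p)>1/8$, independent trials in disjoint strips below height $0$ give $\mathbb E_pY_n\ge-Cw$. At $p=p_*-n^{-2a}$ these bounds contradict (6). Hence $q\le1/8$ at this and all smaller densities, and Step 3 gives (b). For odd $n$, use $n-1$. ∎

Apply (a) to four rectangles of length $10n$, two along each axis, placed symmetrically about $x$ with center lines at distance $n/3$ from it. If all four are spanned, their walls form a set that is stable in $B(x,4n)$ and encloses $x$. Therefore, for large $n$,
$$\mathbb P_p(x\text{ is not $n$-shielded})\le4e^{-n^a}\qquad\text{if }p\ge p_*-n^{-4}.\tag{7}$$

## IV. Culling dynamics

### A. Upper bound on the culling time

The main estimate is deterministic.

**Proposition 6.** *Suppose that $\omega\cap\Lambda$ contains no wall of $\ell$ steps. Put $m=C_2\ell^2$ and $\Lambda^\circ=\{x:B(x,4m)\subset\Lambda\}$. Then $T_L\le CmL$. Moreover, if some site of $\Lambda^\circ$ is not $m$-shielded, then $S(\Lambda)$ misses $\Lambda^\circ$.*

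*Proof.* Since $T_L\le L^2$, we may assume $m\le L$. Let $\omega_t$ be the configuration after $t$ rounds, and let $N=|B(0,4m)|$. For $x\in\Lambda^\circ$, let $Z(t,x)$ be the result of culling $\omega_t$ in $B(x,4m)$ only. Then
$$\omega_{t+N}\subset Z(t,x)\subset\omega_t,$$
and Lemma 3 applies to $Z(t,x)$. In particular:
$$\text{if $\omega_t$ misses $B(x,m)$, then $\omega_{t+N}$ misses $B(x,2m)$.}\tag{8}$$

Put $t_0=|\Lambda\setminus\Lambda^\circ|+N+1\le CmL$, and suppose that a site is removed in round $t_0$. Its history has $t_0$ distinct sites. It therefore contains some $x\in\Lambda^\circ$ and also leaves $B(x,2m)$. It is a leak of $Z(t_0,x)$, so by (1) this set does not enclose $x$ at scale $m$. By Lemma 3, $\omega_{t_0+N}$ misses $B(x,2m)$.

Every site of $\Lambda^\circ$ can be reached from $x$ by at most $CL/m$ jumps of length at most $m$ within $\Lambda^\circ$. By (8), all of $\Lambda^\circ$ is empty after $CNL/m\le CmL$ further rounds. At most $|\Lambda\setminus\Lambda^\circ|$ rounds can follow.

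Finally, if $x\in\Lambda^\circ$ is not $m$-shielded, Lemma 3 shows that $S(B(x,4m))$, and hence $S(\Lambda)$, misses $B(x,2m)$. Then (8) empties $\Lambda^\circ$. ∎

For the rest of this section, fix
$$n_1=\lceil(\ln L)^{2/a}\rceil,\qquad p_+=p_*-n_1^{-4},$$
$$\ell=\lceil(\ln L)^2\rceil\lceil n_1^{4/a}\rceil+1,\qquad m=C_2\ell^2 .$$
Thus $m\le(\ln L)^C$.

If $p\ge p_+$, then by (7) every site of $\Lambda$ is $n_1$-shielded with probability $1-o(L^{-2})$. On this event Lemma 4 shows that $Z_{n_1}^\Lambda$ is stable in $\Lambda$, so it equals $S(\Lambda)$. Every site outside it is absent after $|B(0,3n_1)|$ rounds. Hence $T_L\le Cn_1^2$.

If $p\le p_+$, let $\mathcal G$ be the event that $\omega\cap\Lambda$ has no wall of $\ell$ steps. By Proposition 5(b) it has probability $1-o(L^{-2})$, and on it $T_L\le CmL$.

Since $T_L\le L^2$ always, the two cases give the upper bound of Theorem 1.

### B. Location of the transition

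For $p>p_*$ a doubly infinite wall exists almost surely, and it is stable. So $p_c\le p_*$.

Now let $p\le p_*-n^{-a}$ with $n$ large. Consider the event that, for every integer $r\ge n^3$, the set $\omega\cap B(0,4r)$ has no wall of $\lfloor\sqrt{r/C_2}\rfloor$ steps. By Proposition 5(b), it fails with probability at most
$$\sum_{r\ge n^3}Cr^2\,2^{-c\sqrt r/n}\le\tfrac12 .$$
The event is decreasing, so conditioning $B(0,n^3)$ to be vacant can only make it more likely. When both occur, Lemma 3 and induction on $r$ show that $S(B(0,4r))$ misses $B(0,2r)$. Hence
$$\mathbb P_p\big(S(B(0,4r))\cap B(0,2r)=\emptyset\ \text{ for all integers }r\ge n^3\big)\ge e^{-Cn^6}.\tag{9}$$
For every $p<p_*$, then, $S(\mathbb Z^2)$ is empty with positive probability, and so almost surely by ergodicity. This proves Theorem 2(i).

Next put
$$n_2=\lfloor(\ln L)^{1/7}\rfloor,\qquad p_-=p_*-n_2^{-a}<p_+ .$$
Use orthonormal coordinates $(u,v)$ about the center of $\Lambda$, with $u$ along the axis of $D$. Let $Q\subset\Lambda^\circ$ be a lattice box of side $\lceil L/20\rceil$ centered near $(0,-L/4)$. Let $\beta(p)$ be the probability that some site of $Q$ is not $m$-shielded.

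For $p\le p_-$, (9) shows that each site fails to be $m$-shielded with probability at least $1/L$. There are $cL^2/m^2$ independent trials in $Q$, so $\beta(p)\to1$. By Proposition 6, $\Lambda^\circ$ is emptied with probability tending to one.

For $p\ge p_+$, with probability tending to one we have $S(\Lambda)=Z_{n_1}^\Lambda$, and this set has sites within $n_1$ of the center. Together these prove Theorem 2(ii).

We shall also need $\beta(p_+)\to0$. At $p_+$, with probability tending to one, $\mathcal G$ holds and all sites of $\Lambda$ are $n_1$-shielded. For $x\in Q$, the set $Z_{n_1}$ is then stable in $B(x,4m)$ and meets $B(x,2m)$. So $S(B(x,4m))$ meets $B(x,2m)$, and $x$ is $m$-shielded by Lemma 3.

### C. Lower bound on the culling time

We choose a density at which a growing void is unlikely but possible, and then show that its front moves slowly.

By continuity there is $p\in(p_-,p_+)$ with $\beta(p)=10^{-4}$. Let $\Lambda^+=\Lambda\cap\{v\ge0\}$. Since $400$ translates of $Q$ cover $\Lambda$, all sites of $\Lambda^+$ are $m$-shielded with probability at least $0.96$. This event is independent of the one defining $\beta$. By Lemma 4 and Proposition 6, the following therefore hold together with probability at least $10^{-4}/2$:

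- $S(\Lambda)$ misses $\Lambda^\circ$;
- $Z=Z_m\cup\Lambda^c$ is stable in $\Lambda^+$.

Run the culling in $\Lambda$ from $Z$. By monotonicity, this process is contained in the original one at every round. It suffices to find a site of $Z\cap\Lambda^\circ$ that survives for a long time in it.

*Good cells.* Put $n=\lfloor n_2^{a/4}\rfloor$ and $w=(20n)^{1-a}$. Then $n\ge(\ln L)^c$ and $p\ge p_*-n^{-4}$. For $i\in\mathbb Z$ and $j\ge1$, call the cell $(i,j)$ *good* if the rectangle
$$|u-in|\le10n,\qquad(3j-2)w\le v\le(3j-1)w$$
is spanned and all sites within $3m$ of it are $n$-shielded. By Proposition 5(a) and (7), a cell fails to be good with probability at most $Cm^2e^{-n^a}$.

In a good cell, let $W$ be the part of the spanning wall with $|u-in|\le6n$. Each $x\in W$ is more than $3n$ from the ends of the spanning wall, so $x\in Z_n$. By Lemma 4, $Z_n$ is stable in $B(x,3m)$. Hence $W\subset Z_m\subset Z$.

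*Each good cell delays the front.* Let $\tau(i,j)\le\infty$ be the first round in which a site with $in\le u<(i+1)n$ and $v\ge3jw$ is removed. Clearly $\tau(i,j)\ge\tau(i,j-1)$. With $s=\lfloor n/(2\kappa)\rfloor$, we claim that
$$\tau(i,j)\ge s+\min_{|i'-i|\le6}\tau(i',j-1)\qquad\text{if $(i,j)$ is good.}\tag{10}$$

Let $x$ be a site realizing $t=\tau(i,j)<\infty$. Let $t_1\le t$ be the first round with a removal in the region
$$\mathcal R=\{|u-in|\le6n,\ v\ge3(j-1)w\}.$$
Since $Z$ is stable in $\Lambda^+$, we have $t_1\ge2$.

Suppose that $t<t_1+s$. The wall $W$ is intact after round $t_1-1$ and loses at most one site per round at each end. After round $t$ it therefore still extends across $|u-in|\le4n$.

Follow a history of $x$ back to round $t_1-1$. This takes at most $s$ steps, so it stays in $|u-in|\le2n$. It ends outside $\mathcal R$, and hence below $v=3(j-1)w$. The curve given by Lemma 1 must then cross what remains of $W$, which is impossible. So $t\ge t_1+s$, which implies (10).

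*Counting the delays.* Let $J=\lfloor L/(30w)\rfloor$. By (10), $\tau(0,J)$ is at least $s$ times the least number of good cells on a path $(i_j,j)_{1\le j\le J}$ with $i_J=0$ and $|i_j-i_{j-1}|\le6$.

Starting from the top, divide the rows into $K=\lfloor J/m\rfloor$ stretches of $m$ rows, and divide the columns into blocks of $6m$. Record the block in which a path enters each stretch. There are at most $3^K$ possible records. Within a stretch, the path stays in the recorded block and its two neighbors.

Call a stretch *clean* for a record if all its cells in these three blocks are good. This fails with probability at most $\varepsilon=Cm^4e^{-n^a}$, and $\varepsilon\to0$. Whether a cell is good depends only on sites within $4m$ of its rectangle, while a stretch has height $3wm>8m$. Alternate stretches are therefore independent.

The probability that some record has at least $K/4$ unclean odd-numbered stretches is at most $6^K\varepsilon^{K/4}\to0$. So, with probability tending to one, every path contains at least $mK/4\ge J/8$ good cells. In that case
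$$\tau(0,J)\ge sJ/8\ge cLn^a .$$

Finally, the cell $(0,J+1)$ is good with probability tending to one. Its wall supplies a site of $Z\cap\Lambda^\circ$ with $0\le u<n$ and $v\ge3Jw$. The original process removes this site eventually, but not before round $\tau(0,J)$. Hence $\mathbb E_pT_L\ge cLn^a\ge L(\ln L)^c$ for large $L$, which completes the proof of Theorem 1. ∎

### D. Avalanches

For $p\ge p_c$, the bound (7) holds at every large scale. By Lemma 4, a site of depth in $(3n,4n]$ is not $n$-shielded. Summing over $n$ gives
$$\mathbb P_p(r\le\rho(x)<\infty)\le Ce^{-r^c},\tag{11}$$
uniformly in $p\ge p_c$.

We have $S(\mathbb Z^2)=\{\rho=\infty\}$. Suppose that $x$ belongs to this set but is culled once the origin is deleted. In the configuration $\omega\setminus\{0\}$, the depth of $x$ is finite. It is also at least $|x|$, because smaller discs about $x$ do not contain the origin.

This configuration has the law of $\omega$ conditioned on a vacant origin. By (11), the event has probability at most $C(1-p)^{-1}e^{-|x|^c}$. An avalanche of more than $s$ sites reaches distance $c\sqrt s$, so summing over $x$ proves Theorem 2(iii). ∎

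The statement is not vacuous at $p_c$. By (7), $\mathbb P_{p_c}(\rho(0)>3n)\ge cn^{-2}$, and comparison with (11) shows that the origin survives with positive probability.

## V. Summary and discussion

For the spiral model and the planar force-balance rules, the culling exponent is exactly one, with a diverging polylogarithmic correction. The proof shows why. Where walls are long, they divide the box into small cells that stabilize quickly. Where walls are short, any long-lasting cascade creates a void, which then sweeps the box. The two regimes meet when the relevant wall length is a power of $\ln L$, and the walls then slow the front by a power of $\ln L$.

Such a correction is easily mistaken for an anomalous exponent. Between $L=32$ and $L=2896$, two sizes used in [1], the function $L\ln L$ already has mean logarithmic slope about $1.18$. The measurements in [1,5] are thus compatible with Theorem 1, but their extrapolation to $5/4$ for the spiral model is not. Likewise, Theorem 2(iii) excludes a power-law tail for avalanches in the infinite jammed system. On the other hand, Theorem 2(i) and (ii) confirm, for the directional constraint, the suggestion in [1] that force-balance and jamming percolation share a directed percolation mechanism.

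We have not proved these results with the additional 3-core constraint, because Lemma 1 then fails to control the culling. For $R=2$, suppose that the only occupied neighbors of the origin are $(2,2)$, $(-2,-1)$ and $(-2,-2)$. Removing the last of these culls the origin, even if a bond from $(-2,-1)$ to $(-1,-3)$ passes between them. For that model we obtain only $p_c\ge p_*$, by monotonicity. If it shares its exponent with the spiral model, as the simulations indicate, the common value must be one. The exact power of the logarithm, and the culling exponent in three dimensions, remain open.
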